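\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\MT}{\overline{M}_g^{\,\mathrm{T}}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Homology of the Gromov--Hausdorff boundary of $M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odaka compactified the moduli space $M_g$ by adding the space $S_g$ of metric graphs that arise as Gromov--Hausdorff limits of rescaled hyperbolic surfaces. We prove that the rational homology of $S_g$ is independent of $g$ in degrees at most $2g-3$, where it is $\QQ$ in degrees $0,5,9,13,\ldots$ and zero otherwise. In degree $2g-2$ it grows at least exponentially with $g$. The same statements hold for the cohomology of the compactification. In all degrees, we give a formula for the Betti numbers of $S_g$ in terms of the top-weight cohomology of the spaces $\mathcal{M}_{h,n}$.
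\end{abstract}

\maketitle

\section{Introduction}

The Gromov--Hausdorff boundary $S_g$ of the moduli space of curves is the space of metric graphs of diameter $1$ whose genus and number of leaves add up to at most $g$. It was introduced by Odaka \cite{odaka}. He showed that these graphs are exactly the limits of degenerating hyperbolic surfaces of genus $g\ge 2$, rescaled to have diameter $1$. He used them to construct the \emph{tropical geometric compactification}
$$\MT=M_g\sqcup S_g,$$
a compact Hausdorff space containing the coarse moduli space $M_g$ as an open subset.

The space $S_g$ is a quotient of the link $\Delta_g$ of the moduli space of tropical curves: one forgets the vertex weights and keeps the metric space. A good deal is known about $\Delta_g$ and its marked versions $\Delta_{g,n}$. Their reduced rational homology is the top-weight cohomology of $\mathcal{M}_{g,n}$, and for $\Delta_g$ it vanishes below degree $2g-1$ \cite{cgp1,cgp2}. Much less is known about the homology of $S_g$, whose study was begun in \cite{odaka}. The spaces $S_g$ are nested, so here one can also ask whether the homology stabilizes, and to what.

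We answer these questions over $\QQ$. All homology below has rational coefficients, and $g\ge 2$ throughout.

\begin{thm}\label{t:1}
For $i\le 2g-3$, the inclusion $S_g\subset S_{g+1}$ is an isomorphism on $H_i$, and
$$\Ht_i(S_g)=\begin{cases}\QQ&\text{if } i\equiv 1 \pmod 4 \text{ and } i\ge 5,\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}

In particular, the direct limit of the spaces $S_g$ is not contractible. As we understand it, \cite{odaka} asserts that this limit is contractible. We therefore check the nonvanishing of the stable classes a second time, with explicit cocycles, in Remark~\ref{r:cocycle}.

The range in Theorem~\ref{t:1} is sharp for all large $g$. Let $\ff$ be the free Lie algebra with one generator in each of the weights $3,5,7,\ldots$.

\begin{thm}\label{t:2}
We have
$$\dim \Ht_{2g-2}(S_g)\ge\dim\,[\ff,\ff]_g \qquad\text{and}\qquad \dim\Ht_{2g-1}(S_g)\ge\dim\ff_g.$$
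Thus both groups grow at least exponentially with $g$, and both are nonzero for $g=8$ and for all $g\ge 10$.
\end{thm}

\begin{cor}\label{c:compact}
For $i\le 2g-2$, the rational \v{C}ech cohomology group $H^i(\MT)$ is dual to $H_i(S_g)$. So the stable cohomology of $\MT$ is $\QQ$ in degrees $0,5,9,13,\ldots$ and zero otherwise, while $H^{2g-2}(\MT)$ grows at least exponentially.
\end{cor}

Our last theorem covers all degrees. Write $m_i(h,n)$ for the multiplicity of the sign representation of the symmetric group $\mathfrak{S}_n$ in
$$\Ht_i(\Delta_{h,n})\cong \operatorname{Gr}^W_{6h-6+2n}H^{6h-7+2n-i}(\mathcal{M}_{h,n}).$$
Put $w_i(g)=1$ if $i\equiv 1\pmod 4$ and $5\le i\le 2g-3$, and $w_i(g)=0$ otherwise.

\begin{thm}\label{t:3}
For every $i$,
$$\dim\Ht_i(S_g)=w_i(g)+\sum_{h=2}^{g}\ \sum_{n=0}^{g-h}(-1)^{g-h-n}\,m_{i-g+h}(h,n).$$
Moreover, the map $\Delta_g\to S_g$ is injective on homology.
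\end{thm}

The numbers $m_i(h,n)$ are not known in general. So above the stable range, Theorem~\ref{t:3} is a reduction to the top-weight cohomology of $\mathcal{M}_{h,n}$ and not a closed formula. We evaluate it for $g\le 5$ in Example~\ref{e:small}. We make no claims about torsion.

The proofs proceed by removing acyclic pieces from a chain complex for $S_g$. Section~2 contains definitions, and Section~3 constructs the complex. In Section~4 we discard the graphs with loops, after which the complex splits according to genus. In Section~5 we treat genus $0$ and $1$, and find the stable classes. In Section~6 we treat higher genus and prove Theorems~\ref{t:1} and~\ref{t:3}. In Section~7 we prove Theorem~\ref{t:2} and Corollary~\ref{c:compact}.

Several of the tools are borrowed. The cancellation of loops against bridges in Section~4 is a standard device in graph homology; see \cite{cgv,cgp1}. The operator in Section~6 that attaches a leaf at each vertex, weighted by valence, is adapted from the transfer map in \cite{cgp2}. The resulting splitting of hairy graph homology is in essence that of Turchin--Willwacher \cite{tw}. The filtration in Section~7 has been used in \cite{sw,kwz}. The contribution of this paper is the identification of the homology of $S_g$ with that of a truncated complex of hairy graphs, and the computation that follows from it.

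\section{The spaces $S_g$ and $\Delta_{g,n}$}

\subsection{Graphs}
Graphs are finite and connected, and may have loops and parallel edges. The \textbf{genus} of $G$ is its first Betti number $b_1(G)$. A \textbf{leaf} is a vertex of valence $1$, and a \textbf{hair} is an edge incident to a leaf. The \textbf{cost} of $G$ is
$$c(G)=b_1(G)+\#\{\text{leaves of }G\}.$$
We write $G/e$ for the result of collapsing the edge $e$ to a point. If $e$ is a loop, this just removes it.

We always have $c(G/e)\le c(G)$. Indeed, collapsing a loop lowers the genus by one and creates at most one leaf. Collapsing any other edge preserves the genus, and the merged vertex can be a leaf only if one of the two endpoints was.

A graph is \textbf{reduced} if it has no vertex of valence $2$, or if it is the \textbf{circle}, consisting of one vertex and one loop.

\begin{example}\label{e:two}
There are seven reduced graphs of cost at most $2$. They are the point, the segment, the circle, the \textbf{lollipop} (a loop with one hair), the figure eight, the dumbbell, and the theta graph.
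\end{example}

\subsection{The Gromov--Hausdorff boundary}
A metric graph is the length space obtained by giving positive lengths to the edges of a graph. Each metric graph comes from a unique reduced graph. Except in the case of the circle, the vertices of this model are the points of valence different from $2$, so any isometry is induced by an isomorphism of models.

\begin{definition}[\cite{odaka}]
The space $S_g$ is the set of isometry classes of metric graphs of diameter $1$ and cost at most $g$, with the Gromov--Hausdorff topology.
\end{definition}

\subsection{Tropical moduli spaces}\label{ss:trop}
Let $h\ge 2$. The space $\Delta_{h,n}$ parametrizes stable tropical curves of genus $h$ with $n$ markings and total length $1$, and $\Delta_h=\Delta_{h,0}$. We will use three facts about it.

\begin{enumerate}
\item[(T1)] The locus of curves with a loop or a vertex of positive weight is contractible \cite{cgp2}. So $\Ht_*(\Delta_{h,n})$ is computed by the relative cellular chain complex. In degree $i$, this is generated by loopless graphs of genus $h$ with $i+1$ ordered edges and $n$ markings, such that valence plus number of markings is at least $3$ at every vertex. Isomorphic generators are identified, and reordering the edges multiplies a generator by the sign of the permutation. The differential is the alternating sum of the edge contractions.

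\item[(T2)] If $n\ge 1$ and $i<2h+n-3$, then $\Ht_i(\Delta_{h,n})=0$. This follows from the identification with top-weight cohomology \cite{cgp2} and Harer's theorem that $H^j(\mathcal{M}_{h,n})=0$ for $j>4h-4+n$ \cite{harer}.

\item[(T3)] We have $\dim\Ht_{2g-1}(\Delta_g)\ge\dim\ff_g$, and $\dim \ff_g$ grows exponentially with $g$. This is proved in \cite{cgp1}, using theorems of Brown \cite{brown} and Willwacher \cite{willwacher}.
\end{enumerate}

\section{A chain complex for $S_g$}

\begin{definition}
Let $C_j(g)$ be the vector space generated by pairs $(G,\,e_1\wedge\cdots\wedge e_j)$, where $G$ is a reduced graph of cost at most $g$ with edges $e_1,\ldots,e_j$. Isomorphic pairs are identified, and reordering the edges multiplies a generator by the sign of the permutation. Put
\begin{equation}\label{eq:d}
d(G,\,e_1\wedge\cdots\wedge e_j)=\sum_{r=1}^j(-1)^{r-1}\,(G/e_r,\ e_1\wedge\cdots\wedge\widehat{e_r}\wedge\cdots\wedge e_j),
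\end{equation}
where a term is omitted if $G/e_r$ is not reduced.
\end{definition}

All of our complexes are graded by the number of edges, and we usually suppress the ordering from the notation. A generator is zero exactly when it has an automorphism that permutes its edges by an odd permutation. In particular,
\begin{equation}\label{eq:odd}
\text{$G=0$ if $G$ has two parallel edges, or two hairs at one vertex.}
\end{equation}

\begin{prop}\label{p:cells}
The operator $d$ is a differential, and $\Ht_i(S_g)\cong H_{i+1}(C(g))$. These isomorphisms are compatible with the inclusions $S_g\subset S_{g+1}$.
\end{prop}

\begin{proof}
Let $G$ be a reduced graph of cost at most $g$ with at least one edge. Let $\sigma(G)$ be the simplex of functions $l\colon E(G)\to\RR_{\ge 0}$ with sum $1$. Collapsing the edges of length zero and rescaling to diameter $1$ gives a map
$$\phi_G\colon\sigma(G)/\Aut(G)\to S_g.$$
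This map is continuous. Indeed, replacing $l$ by $l'$ changes the distance between any two points of $G$ by at most $\sum_e|l(e)-l'(e)|$, and so the diameter is also a continuous positive function of $l$.

Let $X_i$ be the union of the images of the maps $\phi_G$ with $|E(G)|\le i+1$. There are finitely many reduced graphs of cost at most $g$, so the $X_i$ form a finite filtration of $S_g$ by compact subspaces. If $G$ has $i+1$ edges, then $\phi_G$ carries $\partial\sigma(G)$ into $X_{i-1}$. By the uniqueness of reduced models, the interiors of these simplices, modulo automorphisms, map bijectively onto $X_i\setminus X_{i-1}$.

Since $S_g$ is Hausdorff, it follows that $X_i$ is obtained from $X_{i-1}$ by attaching the cones $\sigma(G)/\Aut(G)$ along $\partial\sigma(G)/\Aut(G)$. Hence $H_*(X_i,X_{i-1})$ is concentrated in degree $i$, where it equals
$$\bigoplus_{|E(G)|=i+1}H_i(\sigma(G),\partial\sigma(G))_{\Aut(G)}=C_{i+1}(g).$$
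These groups therefore form a chain complex computing $H_*(S_g)$.

To find its differential, consider the facet $l(e)=0$ of $\sigma(G)$, for $i\ge 1$. If $G/e$ is reduced, this facet maps to $S_g$ by $\phi_{G/e}$. If not, then the reduced model of $G/e$ has at most $i-1$ edges, so the facet maps into $X_{i-2}$ and contributes nothing. This gives~\eqref{eq:d}. Finally, $C_0(g)$ is spanned by the point, and $d\colon C_1(g)\to C_0(g)$ is the augmentation.
\end{proof}

\section{Graphs with loops do not contribute}

Let $B(g)\subset C(g)$ be the span of the loopless graphs. A contraction can create a loop only if the graph had parallel edges. So $B(g)$ is a subcomplex, by~\eqref{eq:odd}.

\begin{prop}\label{p:loops}
The quotient $C(g)/B(g)$ is acyclic.
\end{prop}

\begin{proof}
Call a loop \emph{raised} if its vertex has valence $3$, and call the other edge at that vertex its \emph{stem}. We filter $C(g)/B(g)$ by
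$$\rho(G)=\#\{\text{loops}\}+\#\{\text{edges that are not stems}\}.$$
By~\eqref{eq:odd}, we need only consider contractions in graphs without parallel edges.

Of the graphs with loops in Example~\ref{e:two}, the figure eight and the dumbbell are zero, because exchanging their two loops is odd. The lollipop and the circle both have $\rho=2$. They both lie in $C(g)$, since $g\ge 2$, and the differential of the quotient takes the first to the second, up to sign. So they form an acyclic pair.

Now let $G$ be any other reduced graph with a loop. Its raised loops have distinct stems, and the far end of each stem has valence at least $3$ and carries no raised loop. There are three kinds of contraction.
\begin{enumerate}
\item Contracting a stem moves its loop to a vertex of valence at least $4$. This preserves $\rho$, the cost, and all the other stems.
\item Contracting a raised loop removes that loop and turns its stem into a hair. This lowers $\rho$.
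\item Contracting any other edge removes an edge that is not a stem, creates no loop, and leaves every stem a stem. This also lowers $\rho$.
\end{enumerate}
So the differential of the associated graded complex only contracts stems. That complex therefore splits according to the graph $G_0$ obtained by contracting all stems.

Fix $G_0$. It has at least one loop and no raised loop, and it is neither the circle nor the figure eight. Hence a vertex of $G_0$ with $a\ge 1$ loops and $b$ other edges satisfies $a+b\ge 3$. It follows that we may put any chosen set of loops of $G_0$ on new stems. The result is a reduced graph of the same cost, whose raised loops are exactly the chosen ones. So the summand indexed by $G_0$ is
$$\Big(\det\QQ^{E(G_0)}\otimes\bigotimes_{\text{loops of }G_0}\big(\QQ\xrightarrow{\ \cong\ }\QQ\big)\Big)_{\Aut(G_0)}.$$
The tensor product has at least one factor, so it is acyclic. Taking coinvariants under a finite group is exact over $\QQ$. Thus the associated graded complex is acyclic, and so is $C(g)/B(g)$.
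\end{proof}

Contractions in loopless graphs preserve the genus. Let $B_{h,n}$ denote the span of the reduced loopless graphs of genus $h$ with $n$ leaves. We have obtained a decomposition into subcomplexes
\begin{equation}\label{eq:split}
B(g)=\bigoplus_{h=0}^g B_{h,\le g-h},\qquad\text{where}\quad B_{h,\le k}=\bigoplus_{n=0}^kB_{h,n},
\end{equation}
and $\Ht_i(S_g)\cong H_{i+1}(B(g))$.

\section{Homology in genus zero and one}

For $k\ge 3$, let $W_k$ be the $k$-gon with one hair at each vertex. It has $2k$ edges and cost $k+1$.

\begin{prop}\label{p:wheels}
The complex $B_{0,\le g}$ is acyclic. The complex $B_{1,\le g-1}$ has zero differential, and has a basis consisting of the graphs $W_k$ with $k$ odd and $3\le k\le g-1$.
\end{prop}

\begin{proof}
Let $G$ be a nonzero loopless generator other than the point and the segment. By~\eqref{eq:odd}, each vertex carries at most one hair. So deleting the hairs and leaves gives a graph in which every vertex has valence at least $2$. Such a graph is not a tree. Hence $B_{0,\le g}$ is spanned by the segment and the point, and it is acyclic.

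If $G$ has genus $1$, then the graph that remains is a polygon. Since $G$ is reduced and has no loops or parallel edges, we get $G=W_k$ for some $k\ge 3$. All these graphs have an even number of edges, so the differential vanishes.

It remains to decide which $W_k$ are nonzero. A rotation permutes the sides and the hairs with the same sign, so it is even. For odd $k$, a reflection induces $(k-1)/2$ transpositions on each of the two sets, so it is also even. For even $k$, a reflection induces $k/2$ transpositions on one set and $k/2-1$ on the other, so it is odd.
\end{proof}

Thus the summands $h=0,1$ of~\eqref{eq:split} contribute exactly $w_i(g)$ to $\dim\Ht_i(S_g)$.

\begin{remark}\label{r:cocycle}
Here is a check that $[W_k]\ne 0$ for odd $k$ and all $g>k$ that does not use Proposition~\ref{p:loops}. Consider $k$-gons with exactly one attached edge at each vertex, which may be a hair or a loop. Order the edges as in $W_k$. Let $\alpha$ be the cochain equal to $1$ on these graphs and $0$ on all others. It is well defined by the sign computation above.

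Suppose a nonzero generator has such a graph as a contraction. Then it differs from one of them at a single vertex of the polygon. That vertex carries either a stem with a raised loop, or both a hair and a loop. In each case exactly two contractions are seen by $\alpha$, and they have opposite signs. So $\alpha$ is a cocycle. It takes the value $1$ on the cycle $W_k$.
\end{remark}

\section{Homology in higher genus}

Fix $h\ge 2$, and consider the complex $\bigoplus_{n\ge 0}B_{h,n}$, with no bound on the number of leaves. Write $d=d'+d''$, where $d''$ contracts hairs and $d'$ contracts the remaining edges. Then $d'$ preserves $n$ and $d''$ lowers it by one. So $d'$ and $d''$ are anticommuting differentials. We regard each $B_{h,n}$ as a complex with differential $d'$.

\begin{lemma}\label{l:marked}
We have $\dim H_j(B_{h,n})=m_{j-n-1}(h,n)$.
\end{lemma}

\begin{proof}
Take a generator of the complex in (T1) and replace each marking by a hair. List the hairs after the other edges, in the order of their labels. Stability says precisely that each of the original vertices now has valence at least $3$. Permuting the labels multiplies the resulting element of $B_{h,n}$ by the sign of the permutation. This identifies $B_{h,n}$ with the tensor product, over $\mathfrak{S}_n$, of the complex in (T1) and the sign representation. A cell of dimension $i$ becomes a graph with $i+1+n$ edges.
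\end{proof}

Next we construct a contracting homotopy. Let $G$ be a nonzero generator of $B_{h,n}$. For each vertex $v$ that is not a leaf, put
$$\kappa(v)=\#\{\text{edges at $v$ that are not hairs}\}-2.$$
Then $\sum_v\kappa(v)=2h-2$. Let $G_v$ be obtained from $G$ by attaching a new hair $e_v$ at $v$, and define
$$s\colon B_{h,n}\to B_{h,n+1},\qquad s(G,\omega)=\sum_v\kappa(v)\,(G_v,\ e_v\wedge\omega).$$

\begin{lemma}\label{l:homotopy}
We have $ds+sd=2h-2$. Consequently $d's+sd'=0$ and $d''s+sd''=2h-2$.
\end{lemma}

\begin{proof}
Expand $ds(G)$ by~\eqref{eq:d}, keeping also those $G_v$ that happen to be zero. The terms in which $e_v$ is contracted add up to $(2h-2)G$. For each edge $e$ of $G$, the terms $\sum_v\kappa(v)\,G_v/e$ occur with the sign opposite to that of $G/e$ in $dG$. So it suffices to show that this sum equals $s(G/e)$, which we read as zero when $G/e$ is not reduced.

\textbf{Case 1: $e$ is not a hair.} If $e$ has endpoints $u$ and $u'$, then the merged vertex of $G/e$ has weight $\kappa(u)+\kappa(u')$. The other weights are unchanged, so the sum is $s(G/e)$. If $G/e$ vanishes by~\eqref{eq:odd}, then so does every $G_v/e$.

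\textbf{Case 2: $e$ is a hair at a vertex of valence at least $4$.} Then $G/e$ is reduced and has the same weights as $G$. Again the sum is $s(G/e)$.

\textbf{Case 3: $e$ is a hair at a vertex $u$ of valence $3$.} Then $G/e$ is not reduced, and neither is $G_v/e$ for $v\ne u$. The remaining term has coefficient $\kappa(u)=0$.

This proves the first identity. The other two follow by sorting terms according to their number of leaves.
\end{proof}

The constant $2h-2$ vanishes in genus $1$, which is where the stable classes appeared. For $h\ge 2$, define
$$K_{h,n}=\ker\big(d''\colon B_{h,n}\to B_{h,n-1}\big),$$
a subcomplex of $B_{h,n}$. Thus $K_{h,0}=B_{h,0}$, and we put $K_{h,-1}=0$.

\begin{prop}\label{p:K}
Let $h\ge 2$ and $k\ge 0$.
\begin{enumerate}
\item\label{it:a} The inclusion $K_{h,k}\subset B_{h,\le k}$ is a quasi-isomorphism.
\item\label{it:b} $H_j(B_{h,k})\cong H_j(K_{h,k})\oplus H_{j-1}(K_{h,k-1})$.
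\item\label{it:c} $H_j(K_{h,k})=0$ for $j<2(h+k)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:homotopy}, every $x\in B_{h,n}$ satisfies $(2h-2)x=d''sx+sd''x$. Also, $d''s$ is multiplication by $2h-2$ on $K_{h,n-1}$. Therefore $s$ is injective on $K_{h,n-1}$, and
$$B_{h,n}=K_{h,n}\oplus sK_{h,n-1}.$$
Both summands are preserved by $d'$, which proves~\eqref{it:b}.

Summing over $n\le k$ gives
$$B_{h,\le k}=K_{h,k}\oplus\bigoplus_{n=0}^{k-1}\big(K_{h,n}\oplus sK_{h,n}\big).$$
Each term in parentheses is a subcomplex for $d$. It is the cone of an isomorphism, so it is acyclic. This proves~\eqref{it:a}.

Finally, by~\eqref{it:b}, the group $H_j(K_{h,k})$ is a summand of $H_{j+1}(B_{h,k+1})$. By Lemma~\ref{l:marked}, the latter has dimension $m_{j-k-1}(h,k+1)$. By (T2), this is zero when $j-k-1<2h+k-2$, which proves~\eqref{it:c}.
\end{proof}

Combining~\eqref{eq:split} with Propositions~\ref{p:wheels} and~\ref{p:K}\eqref{it:a}, we obtain
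\begin{equation}\label{eq:main}
\Ht_i(S_g)\ \cong\ \QQ^{\,w_i(g)}\oplus\bigoplus_{h=2}^gH_{i+1}(K_{h,g-h}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Let $i\le 2g-3$. By Proposition~\ref{p:K}\eqref{it:c}, the summands of~\eqref{eq:main} with $h\ge 2$ vanish, both for $S_g$ and for $S_{g+1}$. What remains is spanned in both cases by $[W_k]$ if $i=2k-1$ with $k\ge 3$ odd, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Proposition~\ref{p:K}\eqref{it:b} and Lemma~\ref{l:marked} give, by induction on $k$,
$$\dim H_{i+1}(K_{h,k})=\sum_{n=0}^k(-1)^{k-n}\dim H_{i+1-k+n}(B_{h,n})=\sum_{n=0}^k(-1)^{k-n}m_{i-k}(h,n).$$
Substituting this in~\eqref{eq:main}, with $k=g-h$, proves the formula.

The loopless graphs with all vertex weights zero span a subcomplex of the augmented cellular chain complex of $\Delta_g$, since graphs with parallel edges are zero there too. By (T1), this subcomplex computes $\Ht_*(\Delta_g)$. The map $\Delta_g\to S_g$ respects the filtrations by number of edges, and carries this subcomplex identically onto the summand $B_{g,0}$ of~\eqref{eq:split}. So it is injective on homology.
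\end{proof}

\begin{example}\label{e:small}
By Proposition~\ref{p:K}\eqref{it:b}, if $\Delta_{h,n}$ is rationally acyclic, then $K_{h,n}$ and $K_{h,n-1}$ are acyclic. This applies to $\Delta_{2,1}$ and $\Delta_{2,3}$ by \cite{chan}, and to $\Delta_{3,2}$ and $\Delta_{4,1}$ by the computations in \cite{cgp2}. The latter computations also show that $\Delta_3$ and $\Delta_5$ have the rational homology of spheres of dimensions $5$ and $9$. So~\eqref{eq:main} gives the table below. All other reduced homology groups vanish for $g\le 5$.
\begin{center}
\medskip
\begin{tabular}{c|cccc}
\hline
$g$&$2$&$3$&$4$&$5$\\
\hline
$\dim H_5(S_g)$&$0$&$1$&$1$&$1$\\
$\dim H_9(S_g)$&$0$&$0$&$0$&$1$\\
\hline
\end{tabular}
\end{center}
\end{example}

\section{The homology of $S_g$ grows exponentially in degree $2g-2$}

The space $\Delta_g$ has no homology in degree $2g-2$, so the classes we want must come from graphs with leaves. We find them by gluing all the leaves together.

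Let $I(g)$ be generated, with the same sign rule as before, by the graphs of genus $g$ that have no loops or parallel edges and have a distinguished vertex, the \textbf{hub}. We require that all other vertices have valence at least $3$, and that deleting the hub leaves a connected graph. The differential contracts edges, and terms that violate these conditions are omitted.

\begin{thm}[\cite{sw}]\label{t:sw}
The complex $I(g)$ is acyclic.
\end{thm}

Indeed, $I(g)$ is dual to the genus $g$ part of the complex of internally connected graphs with one external vertex. \v{S}evera and Willwacher show that, with $r$ external vertices, the cohomology of that complex is the Drinfeld--Kohno Lie algebra $\mathfrak{t}_r$; and $\mathfrak{t}_1=0$.

\begin{proof}[Proof of Theorem~\ref{t:2}]
The bound in degree $2g-1$ follows from (T3) and the injectivity in Theorem~\ref{t:3}.

For the other bound, filter $I(g)$ by the valence $n\ge 1$ of the hub. Contracting an edge at the hub increases $n$, and any other contraction preserves it. Splitting the hub into $n$ leaves identifies the graded piece of valence $n$ with $(B_{g+1-n,\,n},\,d')$.

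Let $J\subset I(g)$ be the subcomplex where $n\ge 2$. Then $I(g)/J=B_{g,1}$, so Theorem~\ref{t:sw} gives $H_{2g}(J)\cong H_{2g+1}(B_{g,1})$. By Proposition~\ref{p:K}\eqref{it:b}, this group contains
$$H_{2g}(K_{g,0})\cong\Ht_{2g-1}(\Delta_g).$$
Using (T3) and the filtration of $J$, we get
\begin{equation}\label{eq:bound}
\dim\ff_g\ \le\ \dim H_{2g}(J)\ \le\ \sum_{h=0}^{g-1}\dim H_{2g}(B_{h,\,g+1-h}).
\end{equation}

We evaluate the terms on the right. By the proof of Proposition~\ref{p:wheels}, the term $h=0$ vanishes, and the term $h=1$ is $1$ for odd $g$ and $0$ for even $g$. This is exactly the number of generators of $\ff$ in weight $g$. For $h\ge 2$, parts~\eqref{it:b} and~\eqref{it:c} of Proposition~\ref{p:K} give
$$H_{2g}(B_{h,\,g+1-h})\cong H_{2g}(K_{h,\,g+1-h})\oplus H_{2g-1}(K_{h,\,g-h})=H_{2g-1}(K_{h,\,g-h}).$$
By~\eqref{eq:main}, these groups are distinct summands of $\Ht_{2g-2}(S_g)$. So~\eqref{eq:bound} yields
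$$\dim\Ht_{2g-2}(S_g)\ge\dim\,[\ff,\ff]_g.$$

The right-hand side is at least $\dim\ff_g-1$, so it grows exponentially. Write $\sigma_3,\sigma_5,\ldots$ for the generators of $\ff$. Then $[\sigma_3,\sigma_{g-3}]\ne 0$ for even $g\ge 8$, and $[\sigma_3,[\sigma_3,\sigma_{g-6}]]\ne 0$ for odd $g\ge 11$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:compact}]
The \v{C}ech and singular cohomology of $S_g$ agree, by induction on the filtration in Proposition~\ref{p:cells}. Since $S_g$ is closed in the compact Hausdorff space $\MT$, there is an exact sequence
$$H^i_c(M_g)\to H^i(\MT)\to H^i(S_g)\to H^{i+1}_c(M_g).$$
The group $H^j(M_g)$ vanishes for $j>4g-5$ by \cite{harer}, and for $j=4g-5$ by \cite{cfp,mss}. By Poincar\'e duality, $H^j_c(M_g)=0$ for $j\le 2g-1$. So the middle map is an isomorphism for $i\le 2g-2$. The remaining statements follow from Theorems~\ref{t:1} and~\ref{t:2}.
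\end{proof}

\end{document}
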